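\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\psq}{\mathfrak{psq}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\spe}{\mathfrak s\mathbf p}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\bG}{\mathbf G}
\newcommand{\bK}{\mathbf K}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bAut}{\mathbf{Aut}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Spin}{\mathbf{Spin}}
\newcommand{\bmu}{\boldsymbol\mu}
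\newcommand{\Z}{\mathbb Z}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Automorphisms of current Lie superalgebras\\ over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\fg$ be a simple finite dimensional Lie superalgebra over an algebraically closed field $k$ of characteristic $0$. For every commutative $k$-algebra $R$, we identify the automorphisms of $\fg\otimes_kR$, modulo the standard ones, with an explicit torsion group built from $\Pic(R)$. All automorphisms are standard for every $\fg$ if and only if $\Pic(R)$ is torsion-free. Supercommutative rings and multiloop superalgebras are also treated.
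\end{abstract}

\section{Introduction}

This article determines the automorphism group of the $k$-Lie superalgebra $\fg(R)=R\otimes_k\fg$, where $\fg$ is simple and finite dimensional and $R$ is an arbitrary commutative $k$-algebra. The case $R=k$ is the subject of \cite{S} and \cite{GP1}. Extending a result for Lie algebras \cite{P1}, Grantcharov and Pianzola \cite[\S5]{GP2} proved that $\Aut_k(\fg(R))$ is generated by the five subgroups
$$\Aut_k(R),\quad \Ad\bG(R),\quad \bAut(\fg,\Pi_0)(R),\quad \bN(R),\quad \bAut(\fg;\fg_0^{ss})(R)$$
if $R$ is a Noetherian domain with $\Pic(R)=0$. (A footnote there also allows connected rings with a rational point.) We call an automorphism \emph{standard} if it lies in the group $\Gamma(R)$ that these subgroups generate. We know of no later result for superalgebras that weakens the hypothesis on $\Pic(R)$.

We make no hypothesis on $R$ and compute the obstruction exactly. Theorem \ref{main} gives a bijection
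$$\Aut_k(\fg(R))/\Gamma(R)\ \simeq\ \Omega(\fg,R)\ \subset\ \Hom(X_\fg,\Pic(R)),$$
where $X_\fg$ is a finite abelian group read off from the weights of $\fg$. For instance, $\Omega(\fsl(m|n),R)$ consists of the invertible modules $L$ for which both $L^{\oplus m}$ and $L^{\oplus n}$ are free. This yields the optimal form of the theorem of \cite{GP2} in each variable. Its conclusion holds for a given $R$ and all $\fg$ if and only if $\Pic(R)$ is torsion-free (Corollary \ref{rings}). It holds for a given $\fg$ and all $R$ if and only if $X_\fg=0$, and we list these $\fg$ (Corollary \ref{algebras}). For finitely generated $R$ of dimension at most $2$ the inclusion above is an equality, and this bound is sharp.

Our approach follows \cite{GP2} in working with a Levi subalgebra of $\fg_\ev$, and \cite{P2} in measuring conjugacy of Cartan subalgebras by torsors. The model for the answer is the Rosenberg--Zelinsky sequence for matrix algebras \cite{RZ}; for the $R$-linear automorphisms of Chevalley algebras see also \cite{Kl}. In the super case one must also decide which automorphisms of the Levi subalgebra over $R$ extend to the odd part. We do this by comparing two torsors over the same homogeneous space. This replaces the case-by-case analysis of \cite{GP2}: only $\psl(2|2)$ needs a separate argument.

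The last section contains two extensions. The first allows $R$ to be supercommutative. The second, which rests on the conjugacy theorem of Chernousov, Gille and Pianzola \cite{CGP}, covers all multiloop superalgebras. A related conjugacy theorem for affine Kac--Moody superalgebras is proved in \cite{BS}.

\section{Notation and conventions}

The field $k$ is algebraically closed of characteristic $0$. Rings are unital $k$-algebras, commutative unless stated otherwise, and $V(R)=R\otimes_kV$ for a $k$-space $V$. Algebraic groups are affine over $k$. They are smooth, so closed subgroups and identities between morphisms can be checked on $k$-points. We write $\bK^0$ for the identity component of $\bK$.

We fix a simple finite dimensional Lie superalgebra $\fg$ with $\fg_\od\ne0$, and name such algebras as in \cite{GP2}. In particular $\spe(n)$ and $\psq(n)$, $n\ge3$, have even part $\fsl_n$. Automorphisms preserve parity. We put $\bA=\bAut(\fg)$, so that $\bA(R)=\Aut_R(\fg(R))$.

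Let $\fs$ be the Levi subalgebra of $\fg_\ev$ denoted by $\fg_0^{ss}$ in \cite{GP2}. Let $\fr$ be the radical of $\fg_\ev$, and $\fn=[\fg_\ev,\fr]$. Let $\bG$ be the simply connected group of $\fs$, with centre $\bZ$, maximal torus $\bT$ and base of roots $\Pi_0$. The adjoint action of $\fs$ on $\fg$ integrates to $\Ad:\bG\to\bA$. We have lattices $Q\subset P_\fg\subset P$, where $P$ is the character group of $\bT$, $Q$ is the root lattice, and $P_\fg$ is generated by the weights of $\bT$ on $\fg$. Define the finite group
$$X_\fg=P/P_\fg\ \text{ if }\fg\ne\psl(2|2),\qquad X_{\psl(2|2)}=P/Q.$$

The reason for the exception is that $\Der(\fg)_\ev/\ad\fg_\ev$ is solvable for every $\fg\neq\psl(2|2)$ \cite[Proposition 5.1.2]{K}. For $\fg=\psl(2|2)$ we have $\fg_\od=k^2\otimes k^2\otimes k^2$, with $\bG=\SL_2\times\SL_2$ acting on the first two factors. The action on the third factor gives a homomorphism $\rho:\SL_2\to\bA$ whose image fixes $\fs$ pointwise \cite[\S6.4]{GP1}.

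Torsors are taken in the fppf topology. Given $\bK\to\bK'$, a class in $H^1(R,\bK)$ \emph{dies in} $\bK'$ if the induced $\bK'$-torsor is trivial. We use the following standard facts.

\begin{itemize}
\item[(T1)] $H^1(R,\bT)=\Hom(P,\Pic(R))$, and likewise for any $k$-torus. A class comes from the subgroup of $\bT$ with character group $P/P'$ if and only if it vanishes on $P'$.
\item[(T2)] $\GL_n$-torsors correspond to projective modules of rank $n$. An $\SL_n$-torsor is trivial if and only if its underlying module is free.
\item[(T3)] Let $\bK\subset\bK'$ be closed. Sending a point of $(\bK'/\bK)(R)$ to its fibre in $\bK'$ gives a bijection from the set of $\bK'(R)$-orbits onto the set of classes in $H^1(R,\bK)$ that die in $\bK'$ \cite[III.3.2]{Gi}.
\item[(T4)] The map $\bK(R)\to(\bK/\bK^0)(R)$ is onto, since a point of a finite constant group is given by a finite family of orthogonal idempotents. By (T3), a $\bK^0$-torsor that dies in $\bK$ is trivial.
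\end{itemize}

\section{Structure of $\fg(R)$ with respect to $\fs$}

For commutative $R$, the decomposition in the first lemma is in \cite[\S5]{GP2}. We allow $R$ to be supercommutative, with bracket $[a\otimes x,b\otimes y]=(-1)^{|x||b|}ab\otimes[x,y]$. Call a homogeneous $k$-linear map $\chi$ \emph{centroidal} if $\chi[u,v]=[\chi u,v]$ for all $u,v$.

\begin{lemma}\label{centroid}
Let $R$ be supercommutative. Every centroidal map of $\fg(R)$ is multiplication by an element of $R$. Consequently
$$\Aut_k(\fg(R))=\Aut_R(\fg(R))\rtimes\Aut_k(R).$$
\end{lemma}

\pf Suppose first that $R=k$. The kernel of a centroidal map is an ideal, so an even one is a scalar. Let $\chi$ be odd. Skew-symmetry gives $\chi[u,v]=(-1)^{|u|}[u,\chi v]$. Applying the two rules for $\chi$ in either order, we find that $\chi^2[u,v]$ equals both $(-1)^{|u|}[\chi u,\chi v]$ and its negative. Thus $\chi^2=0$, the kernel is nonzero, and $\chi=0$.

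In general, write $\chi(1\otimes x)=\sum b_j\otimes\chi_j(x)$ for a homogeneous basis $(b_j)$ of $R$. Each $\chi_j$ is centroidal on $\fg$, so $\chi(1\otimes x)=a\otimes x$ for a fixed $a\in R$. Then $\chi$ is multiplication by $a$ on the brackets $[1\otimes x,b\otimes y]$, which span $\fg(R)$. An automorphism $\sigma$ normalizes the centroidal maps, so $\sigma(au)=\theta(a)\sigma(u)$ for a unique $\theta\in\Aut_k(R)$. The homomorphism $\sigma\mapsto\theta$ is split by $\theta\mapsto\theta\otimes1$. \epf

The ideal $\fn$ acts nilpotently on every finite dimensional $\fg_\ev$-module \cite[\S5.3]{Bo}. By the Campbell--Hausdorff formula, $\bN(R):=\exp\ad\fn(R)$ is a subgroup of $\bA(R)$. The classical proof of Malcev's theorem works over $R$, as follows.

\begin{lemma}\label{malcev}
Let $\fl$ be an $R$-subalgebra with $\fg_\ev(R)=\fl\oplus\fr(R)$. Then $\fl=\exp(\ad y)\,\fs(R)$ for some $y\in\fn(R)$. Suppose moreover that a finite group $\Theta$ acts on $R$ and on $\fg$, and stabilizes $\fs$ and $\fl$. Then $y$ can be taken $\Theta$-invariant.
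\end{lemma}

\pf The subalgebra $\fl$ is the graph of an $R$-linear map $f:\fs(R)\to\fr(R)$ satisfying
$$f([x,x'])=[x,f(x')]+[f(x),x']+[f(x),f(x')].$$
Since $\fs$ is perfect, $f$ takes values in $\fn(R)$. Let $\fn=\fn^1\supset\fn^2\supset\cdots$ be the lower central series, and suppose that $f$ takes values in $\fn^i(R)$. Then $f$ induces a $1$-cocycle of $\fs$ with values in $(\fn^i/\fn^{i+1})(R)$, a direct sum of finite dimensional modules. By Whitehead's lemma there is $z\in\fn^i(R)$ with $f(x)\equiv[x,z]$ modulo $\fn^{i+1}(R)$ for all $x\in\fs$, hence for all $x\in\fs(R)$. In the presence of $\Theta$ the map $f$ is equivariant, and we replace $z$ by its average. Now
$$\exp(\ad z)(x+f(x))\equiv x\pmod{\fn^{i+1}(R)},$$
so $\exp(\ad z)\fl$ is the graph of a map with values in $\fn^{i+1}(R)$. Finitely many such steps carry $\fl$ to $\fs(R)$. \epf

\section{Some groups attached to $\fg$ and $R$}

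\subsection{The group $\Gamma(R)$}

The group $\bA$ stabilizes $\fr$ and $\fn$. Its action on $\fg_\ev/\fr\simeq\fs$ gives a homomorphism
$$\pi:\bA\to\bAut(\fs)=\bAut(\bG)=\bG_{ad}\rtimes\bD,$$
where $\bG_{ad}=\bG/\bZ$ and $\bD$ is the group of diagram automorphisms. Put $\bT_{ad}=\bT/\bZ$ and
$$\bM=\pi^{-1}(\bT_{ad}\rtimes\bD).$$
Let $\bS$ be the stabilizer of $\fs$ in $\bA$. Then $\bS\cap\bM$ is the stabilizer of $\fs$, $\Lie\bT$ and $\Pi_0$, which is the group $\bAut(\fg,\Pi_0)$ of \cite{GP2}. It contains the pointwise stabilizer $\bAut(\fg;\fs)$ of $\fs$.

\begin{lemma}\label{gamma}
(i) $\bM(R)=\bN(R)\,\bAut(\fg,\Pi_0)(R)$.

(ii) $\bN(R)\Ad\bG(R)$ is a normal subgroup of $\bA(R)$.

(iii) $\Gamma_R:=\Ad\bG(R)\,\bM(R)$ is a subgroup of $\bA(R)$, and the group of standard automorphisms is $\Gamma(R)=\Gamma_R\rtimes\Aut_k(R)$.
\end{lemma}

\pf Lemma \ref{malcev}, applied to $\fl=\sigma(\fs(R))$ for $\sigma\in\bA(R)$, gives $\bA(R)=\bN(R)\bS(R)$. As $\pi$ is trivial on $\bN(R)$, (i) follows.

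The subgroup $\bN(R)$ is normal because $\fn(R)$ is stable under $\bA(R)$. For $\sigma\in\bS(k)$, the homomorphisms $g\mapsto\sigma\Ad(g)\sigma^{-1}$ and $g\mapsto\Ad(\pi(\sigma)(g))$ have the same differential, so they are equal. This identity of morphisms $\bS\times\bG\to\bA$ holds on $R$-points as well. Hence $\bS(R)$ normalizes $\Ad\bG(R)$, and (ii) follows.

By (i) and (ii), $\Gamma_R$ is the subgroup generated by $\bN(R)$, $\Ad\bG(R)$ and $\bAut(\fg,\Pi_0)(R)$. It is normalized by $\Aut_k(R)$. The unipotent group called $\bN$ in \cite{GP2} contains ours and lies in $\ker\pi\subset\bM$, so using it instead gives the same $\Gamma_R$. \epf

\subsection{The groups $\Pic_n(R)$}

Let $\Pic_n(R)$ be the set of classes of invertible modules $L$ such that $L^{\oplus n}$ is free. It is a subgroup of $\Pic(R)$, since $(L\otimes L')^{\oplus n}\simeq L\otimes L'^{\oplus n}$. Taking determinants shows that it lies in the $n$-torsion $\Pic(R)[n]$. The next lemma is known (see \cite{BG}); we include a proof.

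\begin{lemma}\label{torsion}
If $L$ has finite order in $\Pic(R)$, then $[L]-1$ has finite order in $K_0(R)$, and $L\in\Pic_n(R)$ for some $n\ge3$.
\end{lemma}

\pf The module $L$ and an isomorphism $L^{\otimes m}\simeq R$ are defined over a finitely generated subalgebra. So we may assume that $R$ is Noetherian of finite dimension. Put $z=[L]-1$. There is a surjection $L^{\oplus r}\to R$ for some $r$, and its Koszul complex is exact, whence $z^r=0$. From $(1+z)^m=1$ we get $mz\in z^2\Z[z]$, and inductively $m^jz\in z^{j+1}\Z[z]$. Thus $m^rz=0$, and $L^{\oplus n}$ is stably free for every multiple $n$ of $m^r$. It is free once $n>\dim R$, by Bass's cancellation theorem \cite[Ch.~IV]{B}. \epf

\subsection{The group $\Omega(\fg,R)$}

By (T1) we may regard $\Hom(X_\fg,\Pic(R))$ as a subgroup of $H^1(R,\bT)$. Set
\begin{equation}\label{omega}
\Omega(\fg,R)=\{\xi\in\Hom(X_\fg,\Pic(R))\mid \xi\text{ dies in }\bG\}.
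\end{equation}
Theorem \ref{main} will show that this is a subgroup. Its values are listed in the table at the end of the paper. Note that $\Ad$ maps $\bT$ into $\bM^0$.

\begin{proposition}\label{dies}
A class $\xi\in H^1(R,\bT)$ dies in both $\bG$ and $\bM$ if and only if $\xi\in\Omega(\fg,R)$.
\end{proposition}

\pf By (T4) we may replace $\bM$ by $\bM^0$.

\emph{Case 1: $\fg\ne\psl(2|2)$.} The Lie algebra of $\ker\pi$ meets $\ad\fg_\ev$ in $\ad\fr$, and its quotient by $\ad\fr$ embeds in $\Der(\fg)_\ev/\ad\fg_\ev$. It is therefore solvable, and so is $\bM^0$. Write $\bM^0=\mathbf U\rtimes\bT'$, with $\mathbf U$ unipotent and $\bT'$ a maximal torus containing $\Ad\bT$. Since $\bT'$ is a retract of $\bM^0$, the class $\xi$ dies in $\bM^0$ if and only if it dies in $\bT'$. This means that $\xi$ vanishes on the pullbacks to $\bT$ of the characters of $\bT'$. As $\bT'$ acts faithfully on $\fg$, its character group is generated by its weights on $\fg$. The pullbacks therefore form the lattice $P_\fg$.

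\emph{Case 2: $\fg=\psl(2|2)$.} If $\xi$ dies in $\bM^0$, then it dies in $\pi(\bM^0)=\bT_{ad}$, so it vanishes on $Q$. Conversely, let $\xi\in\Omega(\fg,R)$. By (T1) it comes from a torsor under $\bZ=\bmu_2\times\bmu_2$. Let $L_1,L_2$ be the two associated invertible modules. Since $\xi$ dies in $\SL_2\times\SL_2$, both lie in $\Pic_2(R)$. On $\bZ$ we have $\Ad(z_1,z_2)=\rho(z_1z_2)$, and $\rho$ takes values in $\bM^0$. So the $\bM^0$-torsor of $\xi$ is induced from an $\SL_2$-torsor with underlying module $(L_1\otimes L_2)^{\oplus2}$. This module is free, and (T2) applies. \epf

\begin{proposition}\label{low}
Suppose that $R$ is Noetherian of dimension at most $1$, or finitely generated over $k$ of dimension at most $2$. Then $\Omega(\fg,R)=\Hom(X_\fg,\Pic(R))$.
\end{proposition}

\pf We first show that
\begin{equation}\label{split}
L\oplus L'\simeq R\oplus(L\otimes L')\quad\text{for all $L,L'$ of finite order in }\Pic(R).
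\end{equation}
It is enough to split a summand $R$ off $E=L\oplus L'$, because the complement is then $\det E$. In dimension at most $1$ this is Serre's splitting theorem \cite[Ch.~IV]{B}. In dimension $2$ we may assume that $R$ is reduced, since projective modules that are isomorphic modulo a nilpotent ideal are isomorphic. The class $c_2(E)=1-[E^*]+[\Lambda^2E^*]$ lies in the subgroup $F^2K_0(R)$ generated by smooth points of codimension $2$. This subgroup is torsion-free, and $E$ has a summand $R$ if and only if $c_2(E)=0$; see \cite[Theorem 3.8]{Mu} and \cite[Theorem 1.2 and Corollary 1.5]{Kr}. Here $c_2(E)=(1-[L^*])(1-[L'^*])$, which is torsion by Lemma \ref{torsion}. This proves (\ref{split}).

Let $\xi\in\Hom(P,\Pic(R))$ have torsion values, and let $\omega_1,\dots,\omega_r$ be the fundamental weights. Define $\xi'$ by $\xi'(\omega_i)=0$ and $\xi'(\omega_j)=\xi(\omega_j)$ for $j\ne i$. Let $\bG_i\supset\bT$ be the Levi subgroup of the $i$th simple root. Its derived group is $\SL_2$, so $\bG_i$ is the product of a torus with $\SL_2$ or with $\GL_2$ \cite[Theorem 20.33]{Mi}. The classes $\xi$ and $\xi'$ agree on the characters of $\bG_i$, which are generated by the $\omega_j$ with $j\ne i$. Hence they induce the same torsor under the torus factor, and their rank $2$ modules have the same determinant. Each of these modules is a sum of two invertible modules of finite order. By (\ref{split}) the two are isomorphic, and in the case of $\SL_2$ they are free. By (T2), $\xi$ and $\xi'$ induce isomorphic torsors under $\bG_i$, hence under $\bG$. Repeating this for $i=1,\dots,r$ shows that $\xi$ dies in $\bG$. \epf

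\section{Abstract automorphisms of $\fg(R)$}

The group $\bA$ acts through $\pi$ on
$$Y=\bAut(\fs)/(\bT_{ad}\rtimes\bD)=\bG/\bT,$$
and the stabilizer of the base point $y_0$ is $\bM$. For $y\in Y(R)$, let $E_y$ be the fibre of $\bG\to Y$ over $y$; it is a $\bT$-torsor. Using Lemma \ref{centroid}, define
$$c:\Aut_k(\fg(R))\to\Hom(P,\Pic(R)),\qquad c(\sigma\theta)=[E_{\sigma y_0}]$$
for $\sigma\in\bA(R)$ and $\theta\in\Aut_k(R)$. The restriction of $c$ to $\bA(R)$ is functorial in $R$.

\begin{theorem}\label{main}
Let $R$ be any commutative $k$-algebra.

(i) The map $c$ induces a bijection
$$\Aut_k(\fg(R))/\Gamma(R)\ \xrightarrow{\ \sim\ }\ \Omega(\fg,R).$$

(ii) An automorphism $\sigma$ has $c(\sigma)=0$ if and only if $\sigma=\nu\Ad(g)\,\mu\,\theta$ with $\nu\in\bN(R)$, $g\in\bG(R)$, $\mu\in\bAut(\fg,\Pi_0)(R)$ and $\theta\in\Aut_k(R)$.

(iii) $\Omega(\fg,R)$ is a subgroup of $\Hom(X_\fg,\Pic(R))$, and $c$ gives an exact sequence of groups
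$$1\to\bA^0(R)\cap\Gamma(R)\to\bA^0(R)\to\Omega(\fg,R)\to0.$$
\end{theorem}

\pf (i) By Lemmas \ref{centroid} and \ref{gamma}, $\Aut_k(\fg(R))/\Gamma(R)=\bA(R)/\Gamma_R$. For $\sigma\in\bA(R)$, Lemma \ref{gamma} also gives
$$\Ad\bG(R)\,\sigma\,\bM(R)=\Ad\bG(R)\,\bN(R)\,\sigma\,\bM(R)=\sigma\,\Gamma_R.$$
Thus $\sigma\mapsto\sigma y_0$ identifies $\bA(R)/\Gamma_R$ with the set of $\bG(R)$-orbits in $\bA(R)y_0\subset Y(R)$.

By (T3), the map $y\mapsto[E_y]$ identifies the $\bG(R)$-orbits in $Y(R)$ with the classes in $H^1(R,\bT)$ that die in $\bG$. It remains to see which orbits lie in $\bA(R)y_0$. Since $\bG$ is transitive on $Y$, so is $\bA$, and the orbit map $\bA\to Y$ is an $\bM$-torsor. The map $\Ad:\bG\to\bA$ commutes with the projections to $Y$ and is equivariant for $\Ad:\bT\to\bM$. Hence the fibre of $\bA\to Y$ over $y$ is the $\bM$-torsor induced by $E_y$. This fibre has an $R$-point exactly when $y\in\bA(R)y_0$. The image of $c$ therefore consists of the classes that die in both $\bG$ and $\bM$. By Proposition \ref{dies}, it is $\Omega(\fg,R)$.

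(ii) This follows from (i) and Lemma \ref{gamma}.

(iii) Let $\sigma\in\bA^0(R)$. Then $\pi(\sigma)\in\bG_{ad}(R)$, and the fibre of $\bG\to\bG_{ad}$ over $\pi(\sigma)$ is a $\bZ$-torsor contained in $E_{\sigma y_0}$. So on $\bA^0(R)$ the map $c$ is the composite
$$\bA^0(R)\to\bG_{ad}(R)\to H^1(R,\bZ)\to H^1(R,\bT).$$
These maps are homomorphisms because $\bZ$ is central. Transitivity of $\bG(k)$ on $Y(k)$ gives $\bA(k)=\Ad\bG(k)\,\bM(k)$, so $\bM$ meets every component of $\bA$. By (T4), $\bA(R)=\bA^0(R)\bM(R)$. Hence $c(\bA^0(R))=c(\bA(R))=\Omega(\fg,R)$. \epf

\begin{corollary}\label{rings}
For a commutative $k$-algebra $R$, the equality $\Aut_k(\fg(R))=\Gamma(R)$ holds for every simple $\fg$ if and only if $\Pic(R)$ is torsion-free.
\end{corollary}

\pf If $\Pic(R)$ is torsion-free, then $\Hom(X_\fg,\Pic(R))=0$ because $X_\fg$ is finite. Conversely, a nontrivial torsion class lies in $\Pic_n(R)$ for some $n\ge3$, by Lemma \ref{torsion}. The table gives $\Omega(\psq(n),R)=\Pic_n(R)\ne0$. \epf

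\begin{corollary}\label{algebras}
For a simple $\fg$, the equality $\Aut_k(\fg(R))=\Gamma(R)$ holds for every commutative $k$-algebra $R$ if and only if $\fg$ is one of
$$\begin{gathered}
\fsl(m|n)\text{ with }\gcd(m,n)=1,\qquad \spe(n)\text{ with $n$ odd},\\
\osp(1|2n),\quad\osp(2|2n),\quad G(3),\quad W(n),\quad S(n),\quad S'(2l).
\end{gathered}$$
For every other $\fg$ it fails for the Dedekind domain $R=k[x,y]/(y^2-x^3+x)$, where $\Gamma(R)$ has index $|X_\fg|^2$.
\end{corollary}

\pf By the table, the algebras listed are those with $X_\fg=0$. For the given $R$, the group $\Pic(R)$ is the group of $k$-points of an elliptic curve, so its torsion subgroup is $(\mathbb Q/\Z)^2$. Now apply Proposition \ref{low} and Theorem \ref{main}. \epf

\begin{remark}{\rm
Here is an explicit nonstandard automorphism over the last ring. The ideal $I=(x,y)$ is not principal, and $I^2=(x)$. The matrix
$$u=\begin{pmatrix}x&y\\ y&x^2\end{pmatrix}$$
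has determinant $x$. Its entries lie in $I$, and those of $u^{-1}$ lie in $I^{-1}$. Conjugation by ${\rm diag}(u,u,u)$ is therefore an automorphism $\sigma$ of $\fsl(4|2)(R)$. In the factor $\fsl_2$, the point $\sigma y_0$ is the decomposition $R^2=I^{-1}ue_1\oplus I^{-1}ue_2$. Its summands are not free, so $c(\sigma)\ne0$.}
\end{remark}

\begin{remark}{\rm
Proposition \ref{low} fails in dimension $3$. In fact, for a fixed $\fg$ the abstract group $\Pic(R)$ does not decide whether all automorphisms are standard. Take $k=\mathbb C$ and $\fg=F(4)$. For $d=2,3$, let $R_d$ be the coordinate ring of the complement of a smooth sextic hypersurface $H_d\subset\mathbb P^d$. By the Noether--Lefschetz theorem we may choose $H_3$ with Picard group generated by the hyperplane class $h$. Both rings have Picard group $\Z/6$, and $\Gamma(R_2)$ has index $2$ by Proposition \ref{low}. On the other hand, the localization sequence shows that $CH^2({\rm Spec}\,R_3)$ is cyclic of order $6$, generated by $h^2$. The only class of order $2$ in $\Pic(R_3)$ is $L=\mathcal O(3)$, and $c_2(L\oplus L)=9h^2\neq0$. So $\Omega(\fg,R_3)=\Pic_2(R_3)=0$, and every automorphism of $\fg(R_3)$ is standard.}
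\end{remark}

\begin{remark}{\rm
Since $\fg(R)$ is perfect and centreless, it has the same automorphism group as its universal central extension \cite[Corollary 2.8]{Ne}. As in \cite{GP2}, the results of this section therefore apply to that extension too.}
\end{remark}

\section{Supercommutative rings and multiloop superalgebras}

\subsection{Supercommutative rings}

Let $R=R_\ev\oplus R_\od$ be supercommutative. We view $\bA(R_\ev)$ inside $\Aut_R(\fg(R))$ by extension of scalars. Each $D\in R_\od\otimes\Der(\fg)_\od$ is a nilpotent even derivation of $\fg(R)$. Let $\Gamma'$ be the group generated by $\Gamma_{R_\ev}$ and all these $\exp D$. It is normalized by $\Aut_k(R)$, and we put $\Gamma(R)=\Gamma'\rtimes\Aut_k(R)$.

\begin{theorem}\label{super}
For every supercommutative $k$-algebra $R$ there is a natural bijection $\Aut_k(\fg(R))/\Gamma(R)\simeq\Omega(\fg,R_\ev)$. In particular, $\Aut_k(\fg(R))=\Gamma(R)$ for every simple $\fg$ if and only if $\Pic(R_\ev)$ is torsion-free.
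\end{theorem}

\pf Let $J=RR_\od$ and $\bar R=R/J$, and let $q:\Aut_R(\fg(R))\to\bA(\bar R)$ be the reduction map. The kernel of $R_\ev\to\bar R$ is a nil ideal. Hence $\bA(R_\ev)\to\bA(\bar R)$ is onto, as $\bA$ is smooth, and $\Pic(R_\ev)\to\Pic(\bar R)$ is injective. By Theorem \ref{main} and the functoriality of $c$, the preimage of $\Gamma_{\bar R}$ in $\bA(R_\ev)$ is $\Gamma_{R_\ev}$.

We claim that $\ker q\subset\Gamma'$. An element $\sigma\in\ker q$ is congruent to $1$ modulo an ideal $I$ generated by finitely many odd elements, and such an ideal is nilpotent. Suppose that $\sigma\equiv1$ modulo $I^j$. Then $\log\sigma$ is an even $R$-linear derivation with coefficients in $I^j$. Expanding it in a homogeneous basis of $I^j$, we get
$$\log\sigma=D_0+D_1,\qquad D_0\in(I^j)_\ev\otimes\Der(\fg)_\ev,\quad D_1\in(I^j)_\od\otimes\Der(\fg)_\od.$$
The element $\exp D_0$ of $\bA(R_\ev)$ reduces to $1$, so it lies in $\Gamma_{R_\ev}$. Moreover $\exp(-D_1)\exp(-D_0)\sigma\equiv1$ modulo $I^{2j}$. Iterating proves the claim.

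It follows that $\Gamma'=q^{-1}(\Gamma_{\bar R})$. With Lemma \ref{centroid} we obtain
$$\Aut_k(\fg(R))/\Gamma(R)=\Aut_R(\fg(R))/\Gamma'\simeq\bA(\bar R)/\Gamma_{\bar R}\simeq\bA(R_\ev)/\Gamma_{R_\ev}.$$
Theorem \ref{main} and Corollary \ref{rings} finish the proof. \epf

\subsection{Multiloop superalgebras}

Let $R=k[t_1^{\pm1},\dots,t_n^{\pm1}]$ and $R'=k[t_1^{\pm1/m},\dots,t_n^{\pm1/m}]$. Let the Galois group $\Theta\simeq(\Z/m)^n$ of $R'/R$ act on $\fg$ by automorphisms. For a stable subspace $V$ put $L(V)=V(R')^\Theta$, so that $R'\otimes_RL(V)=V(R')$. The algebras $L(\fg)$ are the multiloop superalgebras based on $\fg$.

There is a $\Theta$-stable Levi subalgebra of $\fg_\ev$ \cite{Mo}. After conjugating the action, we may assume that it is $\fs$. Let $\mathcal G$ be the corresponding twist of $\bG$ over $R$. It is a loop reductive group scheme with Lie algebra $L(\fs)$, and $\mathcal G(R)=\bG(R')^\Theta$ acts on $L(\fg)$ through $\Ad$.

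We quote two results. A reductive $R$-group is loop reductive if and only if it has a maximal torus \cite[Corollary 6.3]{GiP}. The pairs $(\mathcal P,\mathcal Z)$ consisting of a minimal parabolic subgroup $\mathcal P$ of $\mathcal G$ and a loop reductive Levi subgroup $\mathcal Z$ of $\mathcal P$ form exactly one $\mathcal G(R)$-conjugacy class \cite[Theorem 12.1]{CGP}. Fix such a pair.

\begin{theorem}\label{loop}
Every $k$-automorphism of $L(\fg)$ is a product $\exp(\ad y)\Ad(g)\,\mu$, where $y\in L(\fn)$, $g\in\mathcal G(R)$, and $\mu$ is a $k$-automorphism that stabilizes $L(\fs)$, $\Lie\mathcal P$ and $\Lie\mathcal Z$.
\end{theorem}

\pf By descent $L(\fg)$ is perfect, so its centroidal maps are $R$-linear. They extend to $\fg(R')$, and by Lemma \ref{centroid} they are multiplications by elements of $R'^\Theta=R$. Thus any $\sigma\in\Aut_k(L(\fg))$ is semilinear with respect to some $\theta\in\Aut_k(R)$.

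A solvable ideal of $L(\fs)$ spans a solvable ideal of the semisimple Lie algebra $\fs({\rm Frac}\,R')$, so it is zero. Hence $L(\fr)$ is the largest solvable ideal of $L(\fg_\ev)$, and $\sigma$ stabilizes it. The $R'$-span of $\sigma(L(\fs))$ is therefore a $\Theta$-stable subalgebra complementary to $\fr(R')$ in $\fg_\ev(R')$. By Lemma \ref{malcev} there is $y\in L(\fn)$ such that $\sigma'=\exp(-\ad y)\sigma$ stabilizes $L(\fs)$.

Since $\bAut(\fs)=\bAut(\bG)$, the restriction of $\sigma'$ to $L(\fs)$ comes from a $\theta$-semilinear automorphism of $\mathcal G$. This carries $\mathcal P$ to a minimal parabolic subgroup, and $\mathcal Z$ to a Levi subgroup of it that has a maximal torus. By the two quoted results, the new pair is the conjugate of $(\mathcal P,\mathcal Z)$ by some $g\in\mathcal G(R)$. Take $\mu=\Ad(g)^{-1}\sigma'$. \epf

When $\Theta$ acts trivially on $\fg$, we may take $\mathcal Z=\bT_R$ and let $\mathcal P$ be the Borel subgroup of $\Pi_0$. The automorphisms $\mu$ then form the group $\bAut(\fg,\Pi_0)(R)\rtimes\Aut_k(R)$, and we recover the toroidal case of \cite{GP2}.

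\section*{Table}

\noindent The groups $X_\fg$ and $\Omega(\fg,R)$. Here $V,V',V''$ are the standard modules of the successive factors of $\fs$. We write $\Sigma_m$ for the image of the spinor norm $\SO_m(R)\to H^1(R,\bmu_2)\to\Pic(R)$, and we omit $R$ from the notation.

\begin{center}\footnotesize
\begin{tabular}{|l|c|c|c|c|}
\hline
$\fg$&$\fs$&module&$X_\fg$&$\Omega(\fg,R)$\\ \hline
$\fsl(m|n)$, $m>n$&$\fsl_m\oplus\fsl_n$&$V\otimes V'^*$&$\Z/\gcd(m,n)$&$\Pic_m\cap\Pic_n$\\ \hline
$\psl(n|n)$, $n\ge3$&$\fsl_n\oplus\fsl_n$&$V\otimes V'^*$&$\Z/n$&$\Pic_n$\\ \hline
$\psl(2|2)$&$\fsl_2\oplus\fsl_2$&(not used)&$(\Z/2)^2$&$\Pic_2\times\Pic_2$\\ \hline
$\spe(n)$&$\fsl_n$&$S^2V$&$\Z/\gcd(2,n)$&$\Pic_n\cap\Pic[2]$\\ \hline
$\psq(n)$&$\fsl_n$&$\fs$&$\Z/n$&$\Pic_n$\\ \hline
$\osp(m|2n)$, $m=1,2$&$\fsp_{2n}$&$V$&$0$&$0$\\ \hline
$\osp(m|2n)$, $m\ge3$ odd&$\fso_m\oplus\fsp_{2n}$&$V\otimes V'$&$\Z/2$&$\Sigma_m$\\ \hline
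$\osp(4l|2n)$, $l\ge1$&$\fso_{4l}\oplus\fsp_{2n}$&$V\otimes V'$&$(\Z/2)^2$&see (\ref{omega})\\ \hline
$\osp(4l+2|2n)$, $l\ge1$&$\fso_{4l+2}\oplus\fsp_{2n}$&$V\otimes V'$&$\Z/4$&see (\ref{omega})\\ \hline
$D(\alpha)$&$\fsl_2^{\oplus3}$&$V\otimes V'\otimes V''$&$(\Z/2)^2$&$\Pic_2\times\Pic_2$\\ \hline
$F(4)$&$\fso_7\oplus\fsl_2$&${\rm spin}\otimes V'$&$\Z/2$&$\Pic_2$\\ \hline
$G(3)$&$G_2\oplus\fsl_2$&$V\otimes V'$&$0$&$0$\\ \hline
$W(n)$, $S(n)$, $S'(n)$&$\fsl_n$&$V^*$&$0$&$0$\\ \hline
$H(n)$, $n\ge5$&$\fso_n$&$V$&$\Z/2$&$\Sigma_n$\\ \hline
\end{tabular}
\end{center}

By the description of $\fg$ in \cite{K}, the weights of the module in the third column generate $P_\fg/Q$. This gives the fourth column.\footnote{The group $P/P_\fg$ is dual to $\ker\Ad$. Our values disagree with Table 1 of the arXiv version of \cite{GP2} in several rows, for example $\fsl(m|n)$ and $H(2l)$. That table is not used here.}

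For the last column, let $\xi$ vanish on $Q$. It takes a single value $L$ on the weights of the standard module of a factor $\SL_n$ of $\bG$. By (T2), it dies in that factor if and only if $L\in\Pic_n(R)$. This settles the rows in which $\fs$ is of type $A$.

For $H(m)$, and for $\osp(m|2n)$ with $m\geq3$ odd, $\ker\Ad$ is the kernel $\bmu_2$ of $\Spin_m\to\SO_m$. By (T1), the elements of $\Hom(X_\fg,\Pic(R))$ are the classes induced from torsors under this $\bmu_2$. By (T3), such a torsor dies in $\Spin_m$ if and only if it comes from $\SO_m(R)$.

For $F(4)$, $\ker\Ad$ is the diagonal $\bmu_2$ in the centre of $\Spin_7\times\SL_2$. A $\bmu_2$-torsor that dies in $\SL_2$ also dies in $\Spin_7$, since the centre of $\Spin_7$ is that of its subgroup $\Spin_3\simeq\SL_2$.

For $\osp(m|2n)$ with $m\ge4$ even, we have no description in general that is simpler than (\ref{omega}).

\end{document}
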